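# Fully Dynamic $(\Delta-k)$-Vertex Coloring in Polylogarithmic Amortized Update Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every fixed $k\ge1$ and all sufficiently large $\Delta$, we give a fully dynamic algorithm that maintains a proper $(\Delta-k)$-coloring of a graph of maximum degree at most $\Delta$ whenever one exists, and reports an obstruction otherwise. Against an oblivious adversary, its expected amortized update time is $2^{O(k)}\operatorname{polylog} n$. The algorithm uses recoloring chains, as does the scheme of Hutton and Melrod.

## 1 Introduction

A proper $q$-coloring assigns one of $q$ colors to each vertex of a graph so that adjacent vertices get different colors. Deciding whether one exists is NP-hard, but there is a tractable range just below the maximum degree $\Delta$. The greedy algorithm uses $\Delta+1$ colors. For $\Delta\ge3$, Brooks' theorem [Bro41] saves one color unless the graph contains $K_{\Delta+1}$. For large $\Delta$, Reed [Ree99] saves a second color unless it contains $K_\Delta$. Molloy and Reed [MR14] showed that, for large $\Delta$ and $k$ up to about $\sqrt\Delta$, a graph with no $(\Delta-k)$-coloring has a local obstruction. Beyond that point the problem is NP-hard even for constant $\Delta$ [EHK98].

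We consider the *dynamic* version of the problem. An initially empty graph on $n$ vertices undergoes edge insertions and deletions, called *updates*. It is *$\Delta$-bounded* if no degree ever exceeds the known bound $\Delta$. The adversary is *oblivious* if it fixes the updates in advance. At the greedy bound, this setting is well understood.

**Theorem 1.1 ([BGKLS22, HP20]).** *A $(\Delta+1)$-coloring of a $\Delta$-bounded graph can be maintained against an oblivious adversary in $O(1)$ expected amortized update time.*

Dynamic algorithms that save more colors have been designed for special classes, such as triangle-free graphs [AY26a, HMRST26]. We ask whether a $(\Delta-k)$-coloring can be maintained under no assumption other than its existence. We know of no earlier nontrivial update time for this problem, even for $k=1$. Our main result is as follows.

**Theorem 1.2.** *There is an absolute constant $C$ such that the following holds for every constant $c$, every $k\ge1$ and every $\Delta\ge(Ck)^{50}$. After $O(n)$ preprocessing time, a randomized algorithm processes any oblivious sequence of $T\le n^c$ updates to a $\Delta$-bounded graph. Conditioned on an event of probability at least $1-n^{-c}$:*

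1. *After each update, it holds an explicit proper $(\Delta-k)$-coloring if one exists. Otherwise it names a set of at most $2\Delta$ vertices whose induced subgraph has no such coloring.*
2. *Its expected total time is $T\cdot2^{O(k)}\operatorname{polylog}n$.*
3. *If no clique ever has more than $\Delta-2k-1$ vertices, then a coloring always exists and the expected total time is $T\cdot\operatorname{poly}(k,\log n)$.*

The case $k=1$ gives a dynamic version of [Ree99]. Part 3 attains Reed's bound $(\Delta+1+\omega)/2$ for clique number $\omega$ [Ree98] in our range of parameters.

The factor $2^{O(k)}$ is necessary under the randomized Exponential Time Hypothesis. Join a graph $H$ on $k+4$ vertices to a clique on $\Delta-k-3$ vertices. The result is $(\Delta-k)$-colorable exactly when $H$ is $3$-colorable, and it can be built with $\operatorname{poly}(k)$ updates. Under the hypothesis, deciding this takes time $2^{\Omega(k)}$ [IPZ01].

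### 1.1 Related Work

**1.1.1 Dynamic setting.** Bhattacharya et al. [BCHN18] introduced recoloring chains that descend a hierarchy of levels, analyzed by deferred decisions. Hutton and Melrod [HM25] relaxed this scheme so that only some vertices need large random palettes. Their chains stop at the other vertices, which are colored deterministically and paid for separately. Our algorithm has a similar division of labor. Our levels come from random ranks, as in Henzinger and Peng [HP20].

Against adaptive adversaries, $(\Delta+1)$-coloring admits $\tilde O(\sqrt n)$ update time [AY26b, GH26]. The algorithm of [GH26] also lets vertices take colors from a random set of neighbors. For small degrees we use Moser's resampling argument [Mos09], whose dynamic form appears in [AY26a, HMRST26].

**1.1.2 Other settings.** Coloring with fewer than $\Delta$ colors has been studied in the distributed model [BE19] and, for $\Delta-1$ colors, in the streaming model [FH26]. We borrow three static ideas from Reed and from Molloy and Reed [Ree98, MR02, MR14]:

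- creating slack by a random partial coloring;
- coloring a dense set by merging independent sets and then finding a matching;
- forcing certain neighbors of a dense set to have distinct colors.

Saving $k$ colors in a single graph is known to be fixed-parameter tractable [CFJ04].

**Remark 1.1.** We have not optimized the exponent $50$ or the logarithmic factors. Reaching $k\approx\sqrt\Delta$, and handling adaptive adversaries, are left open.

## 2 Technical Overview

Write $q=\Delta-k$. In this overview, $k$ is constant and $\Delta$ exceeds a large power of $\log n$.

### 2.1 Warmup I: coloring almost every vertex

Give the vertices random ranks and group the ranks into levels of doubling size. The *bottom* level contains a $\operatorname{polylog}(n)/\Delta$ fraction of the vertices. A vertex above the bottom picks a random color that is unused at its own level and above, and uncolors any lower neighbor holding that color. Because it ignores its many lower neighbors, it has many choices even with $q$ colors.

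Deferred decisions then show that an update causes only $\operatorname{polylog}(n)/\Delta$ recolorings in expectation, so each may cost $\tilde O(\Delta)$ time. Bottom vertices play the role of the dirty vertices of [HM25]. They need no random choice, because an update rarely touches one.

### 2.2 Warmup II: what goes wrong at the bottom

A bottom vertex may have no available color. If its neighborhood misses many edges, a random precoloring repeats enough colors there. Otherwise it lies in a near-clique, and two difficulties arise.

First, outside neighbors that share a color may together be adjacent to an entire copy of $K_q$. That clique then cannot be colored.

Second, colors can be forced. Take $\Delta+1$ vertices that are pairwise adjacent except for an independent set of size $k+2$. Every $q$-coloring makes that set monochromatic. The adversary can replace one of its members using $O(k)$ updates. Thus some conflicts are frequent whatever random choices we make, and we cannot spend $\Delta$ time on each.

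### 2.3 The algorithm

We identify near-cliques, called *clusters*, from the neighborhoods of a small random sample. Clusters change only when an update touches the sample. For the first difficulty, we add a few *virtual edges* that give the sample's outside neighbors distinct colors.

For the second, we keep two colorings. The *base coloring* changes rarely and leaves some bottom vertices of each cluster uncolored. A *patch* overrides it on polylogarithmically many vertices of each cluster. The patch merges independent sets until the cluster fits into $q$ colors, and then completes the coloring by a bipartite matching. Most of a patch is cheap to recompute after every update. The exception is a member with many outside neighbors. Such a member also has many non-neighbors inside the cluster, so we merge it with a random one, and that choice lasts long enough to pay for itself.

## 3 Preliminaries

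### 3.1 Notation and primitives

We write $N(v)$ and $N[v]$ for open and closed neighborhoods, $N[A]=\bigcup_{v\in A}N[v]$, and $N^2[v]=N[N[v]]$. The *difference* $\delta(u,v)=|N[u]\triangle N[v]|$ satisfies the triangle inequality. Define the *sparsity* $\zeta(v)$ by

$$2\Delta\,\zeta(v)=(\Delta-\deg v)(\Delta-1)+\sum_{u\in N(v)}\bigl(\Delta-1-|N(u)\cap N(v)|\bigr).\tag{3.1}$$

All terms are nonnegative, and $N(v)$ spans exactly $\binom\Delta2-\zeta(v)\Delta$ edges. The summand for $u$ bounds both $|N[u]\setminus N[v]|$ and $|N[v]\setminus N[u]|$. Hence

$$\Delta-\deg v\le3\zeta(v),\qquad\sum_{u\in N(v)}\delta(u,v)\le4\zeta(v)\Delta,\qquad|N^2[v]|\le\Delta+1+2\zeta(v)\Delta.\tag{3.2}$$

**3.1.1 Parameters.** Let $b_0=\lceil C_0(k+\log n)\rceil$, where $C_0\ge C$ is large in terms of $c$. In the *large regime*, $\Delta\ge b_0^{50}$, we set $b=b_0$. In the remaining *small regime*, we set $b=\lfloor\Delta^{1/50}\rfloor$. In both regimes

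$$Ck\le b\le b_0,\qquad\log_2\Delta\le b,\qquad\Delta\ge b^{50}.$$

All inequalities below assume that the integer $C$ is large. Put

$$\kappa=b^3,\quad\tau=b^4,\quad\theta=b^6,\quad z=b^{10},\quad g=b^{25},\quad\rho=b^{27}.$$

From now on, $\tilde O$ hides factors polynomial in $k$ and $\log n$. In the small regime, $\Delta=\tilde O(1)$.

**3.1.2 Concentration.** If $X$ is a sum of independent $[0,1]$-valued variables with mean $\mu$, the Chernoff bound gives

$$\Pr\bigl[|X-\mu|>\mu/1000+b^2\bigr]\le2e^{-b}.\tag{3.3}$$

**3.1.3 Comparing sets.** We store vertex sets, including every $N[v]$, as binary tries on the identifiers. A dictionary names each trie node by the pair of its children's names, so equal subtries have equal names. This standard representation supports insertions and deletions in $\tilde O(1)$ time. By descending only where names differ, it lists up to $j$ elements of a symmetric difference in $\tilde O(j+1)$ time.

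**3.1.4 Resampling.** The following lemma is used only in the small regime.

**Lemma 3.1.** *Let $\mathcal E_0,\mathcal E_1,\dots$ be a finite sequence of families of events on independent variables, fixed in advance, where no event of $\mathcal E_0$ can occur. Suppose each event has probability at most $p$ and shares variables with at most $D$ events of its family, itself included, where $pD\le1/100$. Let $J=\sum_i|\mathcal E_i\setminus\mathcal E_{i-1}|$. With $O(J)$ expected resamplings of events, we can ensure that no event of $\mathcal E_i$ holds after step $i$.*

*Proof.* The procedure $\mathrm{Fix}(E)$ redraws the variables of $E$. It then inspects the events sharing variables with $E$ in a fixed order, and calls Fix on each one that holds when inspected. Step $i$ inspects the new events in the same way. By induction on the recursion, when $\mathrm{Fix}(E)$ returns, $E$ is false and no event that was false before the call is true.

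Record one bit per inspection. Up to the $N$th call there are at most $J+DN$ bits, of which $N$ are ones, and these bits determine the sequence of resampled events. Draw a list of values for each variable in advance. A given sequence evaluates its events on disjoint, predetermined entries, so it occurs with probability at most $p^N$. For $N\ge\max(J,1)$, the probability of $N$ or more calls is therefore at most $\binom{J+DN}Np^N\le(2eDp)^N$. ∎

### 3.2 The hierarchical partition

Each vertex has a uniform *rank* $r(v)\in\{1,\dots,\Delta\}$ and a uniform *tentative color* $a(v)\in\{1,\dots,100\Delta\}$. These independent variables form the *frame*.

Let $Z=\{v:r(v)\le z\}$. Vertices of rank at most $\rho$ are *bottom* vertices and have level $0$. Any other vertex has the level $j\ge1$ with $m_j<r(v)\le2m_j$, where $m_j=2^{j-1}\rho$. There are at most $b$ positive levels. Define

$$\begin{aligned}Q(v)&=\{u\in N[v]:\delta(u,v)\le\tau\},&S(v)&=Q(v)\cap Z,\\Q'(v)&=\{u\in N[v]:\delta(u,v)\le\tau/2\},&Y(v)&=\{y\in N[v]:|Q(v)\setminus N[y]|\ge\Delta/(2b)\}.\end{aligned}$$

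A set $A$ is *balanced* if, for every $x\le\Delta$, its number of vertices of rank at most $x$ is within $\mu/1000+b^2$ of $\mu=x|A|/\Delta$.

**Condition 3.1 (Ranks).** At a vertex $v$:

- **(R1)** The sets $N[v]$, $N^2[v]$, $Q(v)$, $Q'(v)$, $N[Q(v)]$ and $Y(v)$ are balanced. So are $Q(v)\cap N[y]$ and $Q(v)\setminus N[y]$ for every $y\in N^2[v]$.
- **(R2)** At most $2b^2$ bottom vertices lie in $N[S(v)]\setminus N[v]$.
- **(R3)** If $\zeta(v)\ge\kappa$, then at most $\zeta(v)\Delta/10$ non-edges inside $N(v)$ have a bottom endpoint.

In particular, (R1) gives

$$|N[v]\cap Z|\le1.002z.\tag{3.4}$$

**Lemma 3.2.** *Condition 3.1 fails at a given vertex with probability at most $\Delta^4e^{-b}$.*

*Proof.* The sets in (R1) do not depend on the ranks, so (3.3) and a union bound apply.

For (R2), expose the ranks in $N[v]$ and assume (3.4). The set in question is now fixed, has at most $2z\tau$ vertices, and has unexposed ranks. It contains at most $2z\tau\rho/\Delta<1$ bottom vertices in expectation, so (3.3) applies.

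For (R3), weight each neighbor by $1/\Delta$ times its number of non-neighbors in $N(v)$. The weights lie in $[0,1]$ and sum to at most $2\zeta(v)$. The bottom vertices have expected weight at most $2\zeta(v)\rho/\Delta$, and (3.3) applies again. ∎

## 4 Clusters and slack

This section concerns a single graph and assumes Condition 3.1 at every vertex.

### 4.1 Clusters

A vertex $t\in Z$ is *tight* if $|S(t)|\ge0.99z$. It is a *leader* if, in addition, no tight $t'$ with a smaller identifier has $\delta(t,t')\le2\tau$. A leader $t$ has the *core* $Q=Q(t)$, the *sample* $S=S(t)$, and the *cluster*

$$K=\{y:|N[y]\cap S|\ge(1-1/b)|S|\}.$$

The *excess* of $K$ is $s=|K|-q$. For a member $v\in K$, put $d(v)=|N[v]\triangle K|$. The member is *near* if $d(v)\le\theta$, and *far* otherwise.

**Lemma 4.1.**

*(a) Clusters are disjoint. Every tight vertex has difference at most $2\tau$ from some leader.*

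*(b) We have $|K\triangle N[t]|\le\tau b$ and $s\le3\tau$. Every $v$ with $\delta(v,t)\le3\tau$ is a near member of $K$. In particular, all core vertices are near members.*

*(c) We have $|Q|\ge0.98\Delta$. Each member $y$ has $|Q\setminus N[y]|\le2\Delta/b$ and at most $0.03\Delta$ neighbors outside $K$.*

*(d) Every vertex of sparsity less than $\kappa$ is a near member of some cluster.*

*Proof.* (a) Suppose $t,t'$ are tight and $\delta(t,t')\le4\tau$. By (3.4), $S(t)$ and $S(t')$ lie in a common set of size at most $1.002z+4\tau$. They therefore intersect, and $\delta(t,t')\le2\tau$. So having difference at most $2\tau$ is an equivalence relation on tight vertices, and each class has one leader.

A vertex $y$ in two clusters would have at least $0.98z$ vertices of each sample in $N[y]$. By (3.4) the samples would intersect, making the two leaders equivalent.

(b) The sets $N[u]\triangle N[t]$ with $u\in S$ have total size at most $\tau|S|$. A vertex of $N[t]\setminus K$ lies in more than $|S|/b$ of them. A vertex of $K\setminus N[t]$ lies in at least $|S|/2$ of them. Hence $|K\triangle N[t]|\le\tau b$ and $|K\setminus N[t]|\le2\tau$, so $s\le2\tau+k+1\le3\tau$.

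If $\delta(v,t)\le3\tau$, then $N[v]$ misses at most $3\tau\le|S|/b$ vertices of $S$. So $v\in K$, and $d(v)\le3\tau+\tau b\le\theta$.

(c) The bound on $|Q|$ follows because $Q$ is balanced and $|S|\ge0.99z$. The balanced set $Q\setminus N[y]$ has at most $1.002z/b$ vertices in $Z$, so its size is at most $2\Delta/b$. The last claim follows from these two bounds and $\deg y\le\Delta$.

(d) If $\zeta(v)<\kappa$, then (3.2) gives $|Q'(v)|\ge\Delta-3\kappa-8\Delta/b\ge0.999\Delta$. Thus $|Q'(v)\cap Z|\ge0.997z$. Take $t'$ in this intersection. All its elements have difference at most $\tau$ from $t'$, and all but $\tau/2$ of them lie in $N[t']$. So $t'$ is tight. By (a), $v$ has difference at most $3\tau$ from a leader, and (b) applies. ∎

We call the near bottom members of clusters *deferred*. Every sample vertex is deferred.

### 4.2 Virtual edges

Let $\partial K=N[S]\setminus K$. A vertex of $\partial K$ is *tied* to $K$ if it is not a bottom vertex, or if it has more than $\theta$ neighbors in $S$. Join every two vertices tied to the same cluster by a *virtual edge*, and let $G^+$ be $G$ with these edges added. The notation $N(\cdot)$ always refers to $G$. A member of a cluster is *plain* if it is near and has no virtual edge.

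**Lemma 4.2.**

*(a) We have $|\partial K|\le2z\tau$, and each vertex has at most $g$ virtual edges.*

*(b) At most $4b^2$ vertices of $\partial K$ are bottom vertices.*

*(c) All but at most $0.03\Delta$ members of $K$ are plain.*

*(d) A bottom vertex $y$ with a virtual edge is not deferred, and $\zeta(y)\ge\Delta/(16b^5)$.*

*(e) If $\zeta(v)\ge\kappa$, then at most $\zeta(v)\Delta/10$ virtual edges lie inside $N(v)$.*

*Proof.* Each $y\in\partial K$ misses more than $|S|/b$ sample vertices. Since $Q\setminus N[y]$ is balanced,

$$|Q\setminus N[y]|\ge\Delta/(2b).\tag{4.1}$$

(a) We have $|\partial K|\le\tau b+\tau|S|\le2z\tau$. Samples are disjoint, so by (3.4) a vertex is tied to at most $1.002z$ clusters. The product of these bounds is at most $g$.

(b) By (4.1), $\partial K\cap N[t]\subseteq Y(t)$. Each core vertex misses at most $\tau$ vertices of $N[t]$, so $|Y(t)|\le3\tau b$. Being balanced, $Y(t)$ has at most $2b^2$ bottom vertices. Condition (R2) covers the rest of $\partial K$.

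(c) We have $|N[Q]|\le(\Delta+1)(\tau+1)$, so $N[Q]$ has at most $2z\tau$ vertices in $Z$. A core vertex with a virtual edge is adjacent to a sample vertex of another cluster. Each sample vertex has at most $\theta$ neighbors outside its own cluster. So at most $2z\tau\theta$ core vertices fail to be plain. Now use $|Q|\ge0.98\Delta$ and $|K|\le q+3\tau$.

(d) The vertex $y$ has more than $\theta$ neighbors in the sample of a cluster $K$ that does not contain it. So $y$ is not a near member of any cluster. Since $Q\cap N[y]$ is balanced, $y$ has at least $\Delta/(2b^4)$ neighbors $u\in Q$. By (4.1), each satisfies

$$|N(u)\cap N(y)|\le|N[t]\cap N[y]|+\tau\le\Delta-1-\Delta/(4b).$$

Substituting in (3.1) gives the bound.

(e) By (3.2) and (R1), $N^2[v]$ has at most $4\zeta(v)z$ vertices in $Z$. As in (c), at most $4\zeta(v)z\theta$ neighbors of $v$ have virtual edges. Finally, $4z\theta g\le\Delta/10$. ∎

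### 4.3 Pinned vertices

A non-bottom vertex $v$ is *pinned* if $a(v)\le q$ and no non-bottom $G^+$-neighbor has the same tentative color. A pinned vertex always has base color $a(v)$. The other non-bottom vertices are *free*. The *slack* of $v$ is $\Delta-\deg v$ plus the number of colors held by at least two pinned vertices of $N(v)$.

**Condition 4.1 (Tentative colors).** At a vertex $v$:

- **(T1)** If $\zeta(v)\ge\kappa$, then $v$ has slack at least $\zeta(v)/10^6$.
- **(T2)** For each level $j\ge1$, if $v$ has $n_j$ neighbors of rank at most $m_j$, then at most $n_j/10+b^2$ of them have tentative color at most $q$.

We call the frame *good* if Conditions 3.1 and 4.1 hold at every vertex.

**Lemma 4.3.** *For any ranks satisfying Condition 3.1 everywhere, Condition 4.1 fails at a given vertex with probability at most $\Delta e^{-b}$.*

*Proof.* Part (T2) follows from (3.3). For (T1), write $\zeta=\zeta(v)$. We may assume $\Delta-\deg v<\zeta/2$, so $N(v)$ has at least $\zeta\Delta/2$ non-edges. By (R3) and Lemma 4.2(e), the set $F$ of non-edges of $G^+$ between non-bottom vertices of $N(v)$ has size at least $0.3\zeta\Delta$.

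A vertex has tentative color at most $q$ with probability at most $1/100$. Weight each vertex by its degree in $F$ divided by $\Delta$, and apply (3.3). Except with probability $2e^{-b}$, such vertices touch at most half of $F$.

Now expose the vertices of tentative color $i$, for $i=1,\dots,q$ in turn. In round $i$, each unexposed vertex gets color $i$ independently, with probability between $1/(100\Delta)$ and $1/(99\Delta)$. Consider a pair $xy\in F$ whose ends are both unexposed. With probability at least $0.9/(100\Delta)^2$, both ends get color $i$ and no other $G^+$-neighbor of $x$ or $y$, or neighbor of $v$, does. Both ends are then pinned. These events are disjoint for different pairs.

While half of $F$ is unexposed, a round therefore adds to the slack with conditional probability at least $0.45|F|/(100\Delta)^2$. Compare with $q$ independent trials of this success probability. Their mean exceeds $\zeta/10^5$, so (3.3) proves (T1). ∎

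For a free vertex $v$ of level $j$, let $D(v)$ be $\Delta$ minus the number of vertices in $N(v)$ that are pinned or have level at least $j$.

**Lemma 4.4.** *Suppose the frame is good.*

*(a) Every free vertex $v$ of level $j$ has $D(v)\ge m_j/2$.*

*(b) In any partial coloring that gives pinned vertices their tentative colors, every non-deferred bottom vertex has a color in $\{1,\dots,q\}$ unused by its $G^+$-neighbors.*

*Proof.* (a) By (T2) and (R1),

$$D(v)\ge\Delta-\deg v+0.9n_j-b^2\ge0.89m_j-3b^2\ge m_j/2.$$

(b) The number of unused colors is at least the slack, minus $k$, minus the number of virtual edges at the vertex. By Lemma 4.1(d) and (T1), the slack exceeds $k$. If the vertex has a virtual edge, Lemma 4.2(d) and (T1) show that the slack exceeds $k+g$. ∎

## 5 Dynamic $(\Delta-k)$-coloring

Each update is processed in three phases. The initialization phase updates the objects of Section 4. The coloring phase repairs the base coloring. The patching phase extends it to the output coloring. No phase depends on the random choices of a later one.

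In the large regime, we assume throughout that the frame is good after every update. Section 5.5 bounds the probability that it is not.

### 5.1 Initialization phase

In the large regime, the frame is drawn once. An update is *rare* if it has a bottom endpoint or if its endpoints have equal tentative colors. A given update is rare with probability $\tilde O(1/\Delta)$.

**Lemma 5.1.** *In the large regime, an update that is not rare leaves the clusters, the virtual edges, and the sets of pinned and deferred vertices unchanged. A rare update changes $\tilde O(1)$ of these objects, and they can be recomputed in $\tilde O(\Delta)$ time.*

*Proof.* Samples, leaders, clusters and virtual edges depend only on the ranks and on the neighborhoods of vertices in $Z$. Equivalent tight vertices share a sample vertex, so they are within two steps in $G[Z]$. By (3.4), $G[Z]$ has degree $\tilde O(1)$. An update at a vertex of $Z$ thus affects only the $\tilde O(1)$ leaders within three steps in $G[Z]$. We recompute their clusters by scanning the neighborhoods of their samples.

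Each cluster has $\tilde O(1)$ virtual edges and $\tilde O(1)$ bottom members. Whether a bottom vertex is deferred depends only on its neighborhood and its cluster. A change to an edge of $G^+$ can affect the pinned status only of its endpoints, and only if their tentative colors agree. ∎

In the small regime, we keep the frame good by resampling. We first apply Lemma 3.1 to the ranks, with the failures of Condition 3.1 as events. We then apply it to the tentative colors, with the failures of Condition 4.1. The second sequence of events depends on the updates and ranks, but not on the tentative colors.

Every event, and every object of Section 4, is determined within constant distance in $G$. So Lemma 3.1 applies with $D=\Delta^{O(1)}$ and $p\le\Delta^4e^{-b}$, and $pD\le1/100$ because $\Delta<(b+1)^{50}$. No event can occur in the empty graph. We recompute all objects within constant distance of a changed edge or variable. The expected total time is $T\Delta^{O(1)}\operatorname{polylog}n=\tilde O(T)$.

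### 5.2 Coloring phase

The *base coloring* $\chi$ assigns a color in $\{1,\dots,q\}$ to every non-deferred vertex. It is proper on $G^+$ and gives pinned vertices their tentative colors. Initially, the non-pinned vertices draw uniform colors one after another.

**5.2.1 Coloring procedure.** After the initialization phase, we apply the following rules in order.

1. Erase the base color of every vertex that became deferred or stopped being pinned. A vertex that stopped being deferred is uncolored.
2. Give each newly pinned vertex its tentative color, and uncolor its $G^+$-neighbors that have this color. A pinned vertex whose tentative color was redrawn counts as newly pinned.
3. For each new monochromatic edge of $G^+$, uncolor a bottom endpoint if there is one. Otherwise uncolor a free endpoint, choosing the more recently colored one if both are free.

We then run $\mathrm{Recolor}$ on the uncolored free vertices, from the highest level down.

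> **Recolor$(v)$.** Choose a uniform color among those not used by a $G^+$-neighbor that is pinned or has level at least that of $v$. Assign it to $v$, and uncolor every $G^+$-neighbor that has it.

Finally, we color the uncolored non-deferred bottom vertices using Lemma 4.4(b). We call any assignment or erasure of a base color a *base change*. The phase takes $\tilde O(1)$ time per update and $\tilde O(\Delta)$ time per base change.

**5.2.2 Coloring procedure analysis.**

**Lemma 5.2.** *Recoloring a free vertex of level $j$ chooses among at least $m_j/4$ colors. If the three rules leave $U$ free vertices uncolored, then the expected number of calls to Recolor is at most $3bU$.*

*Proof.* By Lemma 4.4(a), there are at least $D(v)-k-g\ge m_j/4$ choices. At most $D(v)+g$ free $G^+$-neighbors have lower level. The expected number of them that become uncolored is at most

$$\frac{D(v)+g}{D(v)-k-g}\le1+\frac1b.$$

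Set $f_0=0$ and $f_j=1+(1+1/b)f_{j-1}$, so that $f_j\le3b$ for $j\le b$. Place $f_j$ tokens on each uncolored free vertex of level $j$. Each call reduces the expected number of tokens by at least one. ∎

**Lemma 5.3.** *The expected number of base changes is $\tilde O(T/\Delta)$.*

*Proof.* In the small regime, $\Delta=\tilde O(1)$ and the initialization phase makes $\tilde O(T)$ changes in expectation. The claim then follows from Lemma 5.2.

In the large regime, fix the frame. A *threat* to a free vertex $v$ is a new $G^+$-edge $vy$ with $y$ non-bottom, or a $G^+$-neighbor $y$ becoming pinned. The sequence of threats is determined by the updates and the frame. A threat *hits* if it makes rule 2 or rule 3 uncolor $v$. For $v$ of level $j$, put $w(v)=\lfloor m_j/(24b)\rfloor$. Let $\Theta$ be the sum of $1/w(v)$ over all threats.

Consider a call $\mathrm{Recolor}(v)$ and associate a color with each later threat to $v$. This color is $a(y)$ if $y$ is pinned at the time of the threat. Otherwise it is the color that $y$ has, if any, at the time of the call. By the recency rule, the threat can erase the color chosen in this call only if that color equals the associated color.

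Call the choice *unlucky* if it equals the associated color of one of the next $w(v)$ threats. These colors are determined before the choice, so it is unlucky with probability at most $1/(6b)$. Any other choice survives $w(v)$ threats before it can be hit, so there are at most $\Theta$ hits on such choices. Similarly, each threat hits an initial color with probability at most $1/q$, which contributes at most $\Theta$ further expected hits.

Let $R$ be the number of calls, and let $P$ be the number of times a pinned vertex becomes free. Lemma 5.2 gives

$$\mathbf E[R]\le3b\Bigl(P+\frac{\mathbf E[R]}{6b}+2\Theta\Bigr),\qquad\text{so}\qquad\mathbf E[R]\le6b(P+2\Theta).$$

It remains to average over the frame. An endpoint of an inserted edge has level $j\ge1$ with probability at most $m_j/\Delta$. Its expected contribution to $\Theta$ is therefore $O(b^2/\Delta)$.

All other contributions to $P$ and $\Theta$ come from rare updates. A new virtual edge contributes at most $2$ to $\Theta$. By (R1), a newly pinned vertex has at most $3m_j$ neighbors of level $j$, so it contributes $O(b^2)+g$. By Lemma 5.1, each rare update contributes $\tilde O(1)$ in all. Thus the overall expectation of $R$ is $\tilde O(T/\Delta)$.

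Finally, every vertex has $\tilde O(1)$ bottom $G^+$-neighbors. So each call and each rare update causes $\tilde O(1)$ base changes at bottom vertices. ∎

### 5.3 Patching phase

**5.3.1 Patches.** A *class* is an independent set of at least two members of a cluster. A family of disjoint classes *saves* $\sum_X(|X|-1)$ colors. A *patch* for $K$ consists of disjoint classes that save at least $s$ colors, together with *patch colors* for their vertices and for a set of *movers*.

A vertex *claims* both its base color and its patch color, whichever exist. We maintain the following invariants.

- **(P1)** If $v\in K$ has patch color $\alpha$, then no $G^+$-neighbor of $v$ outside $K$ claims $\alpha$.
- **(P2)** Each class has a single patch color, and different classes of $K$ have different colors. At most one member of $K$ has a given class color as its base color. This member, the *holder* of the color, is plain.
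- **(P3)** The movers are the deferred members and the holders that lie in no class. Their patch colors are distinct. These colors also differ from the class colors and from the base colors of unpatched members.

Movers are near and, by Lemma 4.2(d), have no virtual edges.

The output $\varphi(v)$ is the patch color of $v$ if it has one, and $\chi(v)$ otherwise. If every cluster has a patch, then $\varphi$ is a proper $q$-coloring. Indeed, (P2) and (P3) handle edges inside a cluster, (P1) handles the other edges at patched vertices, and $\chi$ handles the rest.

A cluster is *reset* when it is recomputed, when a member has a base change, or when a virtual edge at a member changes. A reset discards its patch and builds the following data:

- a trie for $K$;
- the members of each base color, and the list of colors with no such member;
- the lists of near and far members;
- the graph of non-edges between near members, with its list of non-isolated vertices.

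Comparing each $N[v]$ with $K$ until $\theta+1$ differences appear, we build these in $\tilde O(\Delta)$ time.

Between resets, $K$ receives a *notice* for each update with an endpoint in $K$, and for each base change at an outside $G^+$-neighbor of a member. Only the endpoints of an update can switch between near and far, so the data can be maintained in $\tilde O(1)$ time per notice.

**5.3.2 Near classes.** Let $h$ be the number of far members. If $s\le0$, no classes are needed. Otherwise, greedily compute a matching $M$ of non-edges between near members, stopping when it is maximal or has size $s$. This takes $\tilde O(1)$ time, since the graph of non-edges has degree at most $\theta$.

If $|M|+h\ge s$, the *near classes* are the pairs of $M$. Otherwise, compute classes of near members that save as many colors as possible, and shrink them if necessary so that they save at most $s$. This choice is deterministic. Call $K$ *feasible* if the near classes save at least $s-h$ colors.

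**Lemma 5.4.** *The near classes can be computed in $2^{O(k)}\tilde O(1)$ time, and each has at most $k+2$ vertices. If $K$ is infeasible, then $G[K]$ is not $q$-colorable. If $G$ has no clique on more than $\Delta-2k-1$ vertices, then $|M|+h\ge s$.*

*Proof.* Suppose $|M|+h<s$, so that $M$ is maximal. We first show that $s\le k+1$.

Otherwise, put $e=s-k-1\ge1$. Every member has at least $|K|-1-\Delta=e$ non-neighbors in $K$. For an unmatched core vertex, these non-neighbors are matched or far. By Lemma 4.1(c),

$$e(0.98\Delta-2s)\le2s\theta+2s\Delta/b.$$

Hence $s\ge0.3eb>e(k+2)\ge e+k+1=s$, a contradiction.

So $M$ covers at most $2k$ vertices. The unmatched near members form a clique, and each class contains at most one of them. At most $2k\theta$ of them have a non-neighbor in $V(M)$. Process these one at a time by dynamic programming, recording the subset of $V(M)$ already placed in classes. Then partition the rest of $V(M)$ in the same way. This finds an optimum in $9^k\tilde O(1)$ time.

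A $q$-coloring of $G[K]$ saves at least $s$ colors. Deleting the far members loses at most $h$ of them, so $K$ is then feasible.

For the last claim, suppose again that $|M|+h<s$. The unmatched near members form a clique of size $q+s-h-2|M|$. If this is at most $q-k-1$, then $h+2|M|\ge s+k+1\ge2s$, a contradiction. ∎

**5.3.3 Pairs.** The remaining classes are *pairs* containing a far member. Unlike near classes, they persist across updates. For a feasible cluster, we run the following procedure while the classes save fewer than $s$ colors.

> **MakePair.** Take a far member $x$ that lies in no class.
> 1. Put $D=d(x)$. List the non-neighbors of $x$ in $K$ that lie in no class. Split them into near and far members, and choose $u$ uniformly from the larger group.
> 2. If $d(u)>2D$, set $x\gets u$ and return to step 1.
> 3. Create the pair $\{x,u\}$, with *scale* $D$ and *lifetime* $w=\lceil D/b^5\rceil$.

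There are never more than $s$ pairs, so the classes contain at most $4s\le12\tau$ vertices.

The procedure runs only if $s\ge1$. The bound $\deg x\le\Delta$ then shows that $x$ has at most $k$ more outside neighbors than non-neighbors in $K$. So it has at least $(D-k)/2$ such non-neighbors. As $D>\theta$, the group in step 1 has at least $D/5$ vertices. The values of $D$ more than double from round to round, so the procedure takes $\tilde O(D)$ time for the final scale $D$.

Every new class, near or pair, receives a uniform color among those consistent with (P1) and (P2). We bound the number of excluded colors:

- Outside claims exclude at most $4(0.03\Delta+g)$ colors for a pair, and at most $2(k+2)(\theta+g)$ for a near class.
- Members that are not plain exclude at most $0.03\Delta$ colors.
- Base colors repeated in $K$ number at most $|K|/2$.
- Other classes exclude at most $2s$ colors.

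At least $\Delta/3$ colors remain. We list the outside claims and use rejection sampling. This takes expected time $\tilde O(1)$ for a near class and $\tilde O(D)$ for a pair.

A pair $\{x,u\}$ of color $\alpha$ is discarded in any of the following cases.

- **(a)** An update is incident to $u$ or to the holder of $\alpha$.
- **(b)** The vertex $u$ belongs to a newly computed near class.
- **(c)** An outside $G^+$-neighbor of $x$ or $u$ has base color $\alpha$, or an edge is inserted between this pair and an older pair of color $\alpha$.
- **(d)** The vertex $x$ becomes near.
- **(e)** The cluster has received $w$ notices since the pair was created.

Each notice names the edge or base change responsible, so these cases can be checked in $\tilde O(1)$ time per notice.

**Lemma 5.5.** *In a feasible cluster, MakePair always finds a far member that lies in no class.*

*Proof.* Suppose every pair has exactly one far member. If every far member were paired, the pairs would save $h$ colors. By feasibility, the loop would already have stopped.

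Suppose instead that some pair has two far members, and let $D$ be its scale. By (a), its vertex $u$ was already far when chosen, so at least $D/5$ members were far then. Fewer than $w$ notices have arrived since, so at least $D/5-2w>2s$ members are still far. Pairs cover at most $2s$ of them. ∎

**Lemma 5.6.** *Fix the frames and the base colorings throughout the run. If there are $J$ notices and $A$ resets, the expected time spent creating pairs is $\tilde O(J+A\Delta)$.*

*Proof.* The notices, resets and near classes are now all fixed. Consider the next $w$ notices after a choice, stopping at the next reset.

A choice of $u$ is *bad* if it is an endpoint of one of these notices, or if it lies in a near class computed for one of them. There are at most $(2+6\tau)w\le14D/b$ bad vertices. So a round of step 1 makes a bad choice with probability at most $70/b$. The scales of all rounds sum to at most twice the final scale. Summing over rounds, and writing $D$ for the final scale,

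$$\mathbf E\bigl[D\cdot\mathbf 1[u\text{ is bad}]\bigr]\le(140/b)\,\mathbf E[D].$$

A color is *bad* if it is the base color, at the end of the relevant update, of a vertex named in one of these notices. It is also bad if such a vertex currently lies in a pair of that color. At most $4w$ colors are bad, and they are determined before the color is drawn. A bad color is therefore drawn with probability at most $12w/\Delta\le1/b$.

Call a pair *lucky* if neither choice is bad. The two estimates show that lucky pairs account for at least half of the expected sum of scales. A lucky pair cannot be discarded by (a), (b) or (c) before (e) applies. This leaves three cases.

- It is discarded by (e). Charge its scale to its $w$ notices, at most $b^5$ to each.
- It is discarded earlier by (d). Then $D\le\theta+w$, so $D\le2\theta$. Charge it to the last notice.
- It lasts until the cluster is reset or disappears, or until the run ends. Charge $D=O(\Delta)$ to the preceding reset.

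At most $s=\tilde O(1)$ pairs coexist in a cluster, so each notice and each reset is charged by $\tilde O(1)$ pairs. ∎

**5.3.4 Movers.** It remains to color the movers once the classes have been colored.

**Lemma 5.7.** *Suppose the classes of $K$ save at least $s$ colors, all existing patch colors satisfy (P1), and all existing classes satisfy (P2). Then the movers of $K$ can be colored in accordance with (P1) and (P3) in $\tilde O(1)$ time.*

*Proof.* Let $W$ be the set of movers. The classes and the unpatched members use at most $|K|-|W|-s=q-|W|$ colors. Choose a set $\mathcal R$ of $|W|$ other colors. These can be found in the stored list of unused colors and among the base colors of patched members.

A color is *blocked* for a mover if one of its neighbors outside $K$ claims it. Each mover has at most $2\theta$ blocked colors. We show that each color $\alpha$ is unblocked for more than $2\theta$ movers in the sample $S$.

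First, the vertices tied to $K$ that claim $\alpha$ either number at most one or lie in a single class. To see this, suppose there are at least two. They are pairwise joined by virtual edges, so they do not all have base color $\alpha$. Thus one of them, $y$, has patch color $\alpha$. It is not a mover, so it lies in a class of some cluster $K'$. By (P1), the other claimants lie in $K'$. Having virtual edges, they are neither holders nor movers. By (P2), they lie in the class of $y$.

A single vertex outside $K$ misses more than $|S|/b\ge0.99b^9$ vertices of $S$. A near class of another cluster has at most $(k+2)\theta$ neighbors in $S$. By (3.4), any member of another cluster has at most $0.02z$ neighbors in $S$, so a pair has at most $0.04z$. In every case, the tied claimants together miss at least $0.99b^9$ vertices of $S$.

By Lemma 4.2(b), the vertices of $\partial K$ that are not tied have at most $4b^2\theta=4b^8$ neighbors in $S$ in total. At most $12\tau$ sample vertices lie in classes, and the others are movers. So $\alpha$ is unblocked for at least $b^9/2>2\theta$ movers.

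Now apply Hall's theorem between $W$ and $\mathcal R$. A nonempty set of at most $|W|-2\theta$ movers has enough colors, since each of its members alone does. A larger set omits fewer than $2\theta$ movers, so every color of $\mathcal R$ is unblocked for one of its members. A perfect matching therefore exists. Since $|W|=\tilde O(1)$, it can be found in $\tilde O(1)$ time. ∎

### 5.4 The complete algorithm

> **Update$(e)$.**
> 1. Apply $e$, and update the frame and the objects of Section 4.
> 2. Repair the base coloring.
> 3. Perform all resets and deliver all notices. Call a cluster *affected* if it was reset or received a notice.
> 4. In every affected cluster, erase the patch colors of the near classes and the movers. Compute the new near classes, and discard pairs according to (a)–(e).
> 5. For each affected feasible cluster in turn, color its near classes, create and color the missing pairs, and color its movers.
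> 6. If some cluster is infeasible, report it. Otherwise, $\varphi$ is the output coloring.

An infeasible cluster keeps its surviving pairs but has no other patch colors.

### 5.5 Full analysis

*Proof of Theorem 1.2.* In the small regime, the frame is always good. In the large regime, the graphs are independent of the frame. By Lemmas 3.2 and 4.3, the frame is then good after every update except with probability $O(Tn\Delta^4e^{-b})\le n^{-c}$, for large $C_0$. This is the event in the theorem. Conditioning on it increases the expectations above by at most a constant factor.

**Correctness.** We claim that after step 4, every remaining patch color satisfies (P1) and every remaining class satisfies (P2).

A violation can arise only from a changed edge, a base change, or a recomputed cluster. Each of these makes the cluster concerned affected, so only its pairs can remain. A reset discards the pairs too. Otherwise, case (a) preserves the independence of a pair and the plainness of its holder, while (b) and (d) keep it disjoint from the near classes. Case (c) removes conflicts with base colors and with other pairs. An edge inserted between two clusters affects both, so any conflicting near class or mover has lost its color. This proves the claim.

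Each color assigned in step 5 avoids the claims of outside $G^+$-neighbors. It therefore preserves (P1) for both endpoints of every edge. Lemmas 5.5 and 5.7 show that every feasible cluster receives a patch.

If all clusters are feasible, then $\varphi$ is a proper $q$-coloring. If a cluster $K$ is infeasible, then $G[K]$ is not $q$-colorable by Lemma 5.4, and $|K|\le2\Delta$. This proves part 1.

**Running time.** Drawing the frame and the initial colors takes $O(n)$ time. By Section 5.1 and Lemma 5.3, the first two phases take $\tilde O(T)$ expected time, and there are $\tilde O(T/\Delta)$ resets in expectation. Each reset builds its data in $\tilde O(\Delta)$ time.

An update generates at most two notices, and a base change generates at most $\Delta+g$. So there are $\tilde O(T)$ notices in expectation. By Lemma 5.6, creating pairs takes $\tilde O(T)$ expected time in total. By Lemmas 5.4 and 5.7, the remaining work is $2^{O(k)}\tilde O(1)$ per notice or reset. This proves part 2.

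Under the clique bound of part 3, Lemma 5.4 shows that every cluster is feasible and that the dynamic program is never run. The expected total time is then $\tilde O(T)=T\cdot\operatorname{poly}(k,\log n)$. ∎
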